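# Corners and Flat Faces of Convex Bodies of Maximal Affine Surface Area

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every convex body in $\mathbb R^d$ contains a convex subset of largest affine surface area. When $d=2$ or $d=3$, such a subset is known to have a $C^1$ boundary, however irregular the enclosing body may be. We prove that this regularity fails in every dimension $d\ge12$: there is a convex body with corners and edges whose affine surface area is strictly larger than that of each of its proper convex subsets. More generally, if $d+1>4k+\sqrt{8k(k-1)}$, then every convex body close to the unit ball of $\mathbb R^k$ is both a section and a projection of such a maximizer. In particular, every convex body occurs as a face of a maximizer in high enough dimension. The examples are built from solutions of a singular Monge–Ampère equation. A sharp gradient estimate for this equation shows that their affine mean curvature is positive.

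## 1. Introduction

### 1.1. Overview

The affine surface area of a convex body $K\subset\mathbb R^d$ is
$$
\Omega(K)=\int_{\partial K}\kappa^{1/(d+1)}\,d\sigma ,
$$
where $\kappa$ is the generalized Gauss curvature and $\sigma$ is surface measure. For smooth bodies the notion is due to Blaschke (1923). It was extended to all convex bodies by Leichtweiss (1986), Schütt and Werner (1990) and Lutwak (1991); see also Hug (1996).

The functional $\Omega$ is not monotone under inclusion, and it vanishes on polytopes. This leads to the problem
$$
\max\{\Omega(L): L\subset K\text{ a convex body}\}. \tag{1.1}
$$
The maximum is attained because $\Omega$ is upper semicontinuous (Lutwak, 1991). In the plane, the solution is the limit shape of convex lattice polygons and of random points in convex position (Bárány, 1997, 1999). The value of (1.1) in high dimensions was studied by Giladi, Huang, Schütt and Werner (2020).

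In low dimensions, solving (1.1) removes every corner of $K$.

**Theorem 1.1** (Bárány, 1997; Bárány and Prodromou, 2006). *For every convex body $K\subset\mathbb R^2$, problem (1.1) has a unique solution, and its boundary is $C^1$.*

**Theorem 1.2** (Sheng, Trudinger and Wang, 2006). *For every convex body $K\subset\mathbb R^3$, the solutions of (1.1) have $C^{1,\alpha}$ boundary for some $\alpha>0$. If $K$ is smooth and uniformly convex, they have $C^{1,1}$ boundary.*

To our knowledge, it has remained open whether solutions of (1.1) for a general $K$ are $C^1$ in all dimensions. The closest result is a local one. Trudinger and Wang (2000) found that the graph of
$$
u(x)=\big(|x'|^9+x_{10}^2\big)^{1/2},\qquad x'\in\mathbb R^9, \tag{1.2}
$$
which has a corner at the origin, is affine maximal; see also Wang (2002). This unbounded example does not settle the question for (1.1). Affine area is a concave functional on graphs over a fixed domain (Calabi, 1982), so a stationary graph is automatically a maximizer. That argument is not available for closed hypersurfaces, where a competitor may round off a corner and move everywhere else at the same time.

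We answer the question in the negative for all $d\ge12$. Call $K$ *strictly maximal* if $\Omega(L)<\Omega(K)$ for every convex body $L\subsetneq K$. Such a body is the unique solution of its own problem (1.1). We construct strictly maximal bodies of the form $\{(y,z):|y|\le\varphi(z)\}$, the form that (1.2) also has. Near its zero set the profile $\varphi$ carries the singularities of a prescribed convex domain. Away from that set it is close to a hemisphere.

Section 2 states the results and describes the construction. Section 3 reduces strict maximality to a lower bound on the affine mean curvature, and Section 4 establishes that bound. Section 5 discusses the remaining dimensions. The proofs are collected in Sections 6 and 7.

### 1.2. Notation

We write $B^k$ for the closed unit ball of $\mathbb R^k$, $|K|$ for volume, and $M:N$ for $\operatorname{tr}(MN)$. Convex bodies converge in the Hausdorff metric. Throughout,
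$$
n=d-1,\qquad \beta=\frac1{d+1},\qquad A=\frac{d^2-1}{2}.
$$
For a function $v$ of $t>0$ we put $\dot v=tv'(t)$. The constants $c,C>0$ depend only on $d$ and $k$ unless we say otherwise.

If $0\in\operatorname{int}L$, then $G_L$ denotes the gauge of $L$, and
$$
\Omega(L)=\int_{S^{d-1}}\det\big(\nabla^2G_L(e)|_{e^\perp}\big)^{\beta}\,G_L(e)^{-n}\,de , \tag{1.3}
$$
where $\nabla^2G_L$ is the Aleksandrov Hessian (see Section 7.2). We also use the affine isoperimetric inequality, which holds for all convex bodies (Lutwak, 1991; Hug, 1996):
$$
\Omega(L)/\Omega(B^d)\le\big(|L|/|B^d|\big)^{(d-1)/(d+1)} . \tag{1.4}
$$

## 2. Singular maximizers

### 2.1. Main results

Fix integers $k\ge2$ and $d$ with
$$
d+1>4k+\sqrt{8k(k-1)} . \tag{2.1}
$$
Put $m=d-k$, and note that $m\ge10$. Points of $\mathbb R^d$ are written $(y,z)\in\mathbb R^m\times\mathbb R^k$.

**Theorem 2.1.** *Assume (2.1). For every convex body $D\subset\mathbb R^k$ sufficiently close to $B^k$, there is a strictly maximal body $K\subset\mathbb R^d$ such that*
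$$
\{0\}\times D\subset K\subset\mathbb R^m\times D .
$$
*Away from $\{0\}\times\partial D$, the boundary of $K$ is smooth and has positive curvature. Each supporting hyperplane of $K$ of the form $\mathbb R^m\times\Pi$ meets $K$ exactly in $\{0\}\times(D\cap\Pi)$.*

No smoothness is required of $D$. For $k=2$, condition (2.1) reads $d\ge12$.

**Corollary 2.2.**

1. *For every $d\ge12$ there is a convex body $K\subset\mathbb R^d$ for which the unique solution of (1.1) is neither $C^1$ nor strictly convex.*
2. *If $k\ge2$ and $d\ge7k-1$, some strictly maximal body in $\mathbb R^d$ has a normal cone of dimension at least $k$. Moreover, every convex body in $\mathbb R^{k-1}$ is congruent to an exposed face of a strictly maximal body in $\mathbb R^d$.*

**Remark 2.3.** The corollary also rules out uniform estimates for smooth domains. Let $K$ be as in part 1, let smooth uniformly convex bodies $K_j$ decrease to $K$, and let $L_j$ solve (1.1) for $K_j$. Upper semicontinuity and strict maximality give $L_j\to K$. Hence the normals of the $L_j$ have no common modulus of continuity.

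### 2.2. The construction

Set
$$
\rho_*=\sqrt{2(k-1)/k},\qquad q_*=k+2+(d+1)\rho_* .
$$
Let $\lambda\in(0,1/4]$ be a small constant depending on $d$ and $k$, to be fixed in the proof of Lemma 4.1. For $\varepsilon\in[0,1]$ define
$$
f_\varepsilon(t)=t^{-(k+2)}\big(1+(\varepsilon/t)^\lambda\big)^{(d+1)\rho_*/\lambda},\qquad t>0 .
$$
This function is strictly decreasing, and $t^{-(k+2)}\le f_\varepsilon(t)\le C(1+t^{-q_*})$. Its local exponent is
$$
q:=-\frac{\dot f_\varepsilon}{f_\varepsilon}=k+2+(d+1)\rho,\qquad
\rho(t)=\rho_*\frac{(\varepsilon/t)^\lambda}{1+(\varepsilon/t)^\lambda}.
$$
We have $-\lambda\rho\le\dot\rho\le0$. If $\varepsilon>0$, then $\rho\to\rho_*$ and $\dot\rho\to0$ as $t\to0$.

For a convex body $D$ with $\frac12B^k\subset D\subset2B^k$, consider
$$
\det(-\nabla^2\varphi)=f_\varepsilon(\varphi)\ \text{ in }\operatorname{int}D,\qquad\varphi=0\ \text{ on }\partial D . \tag{2.2}
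$$
For $\varepsilon=0$ this is the equation of Loewner and Nirenberg (1974) and Cheng and Yau (1977).

**Lemma 2.4.** *Problem (2.2) has a unique concave solution $\varphi\in C(D)\cap C^\infty(\operatorname{int}D)$ that is positive in $\operatorname{int}D$. It satisfies $\varphi(0)\ge1/2$ and $\varphi\le C$. If $(\varepsilon_j,D_j)\to(\varepsilon,D)$, then the solutions, extended by zero, converge uniformly on $\mathbb R^k$ and in $C^\infty_{\rm loc}(\operatorname{int}D)$.*

Our examples are the bodies
$$
K=K_{\varepsilon,D}=\{(y,z):z\in D,\ |y|\le\varphi(z)\}.
$$
For $D=B^k$ the solution is radial, by uniqueness. If also $\varepsilon=0$, then $\varphi=\sqrt{1-|z|^2}$ and $K=B^d$.

## 3. A criterion for maximality

From now on, functions of $t$ are evaluated at $t=\varphi(z)$. The regular part of $\partial K$ is
$$
\Sigma=\{(\varphi(z)\theta,z):\theta\in S^{m-1},\ z\in\operatorname{int}D\}.
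$$
On $\Sigma$ the measure $d\Omega_K=\kappa^\beta d\sigma$ equals $\omega\,d\theta\,dz$, where
$$
\omega=\varphi^{(m-1)(1-\beta)}f_\varepsilon(\varphi)^\beta . \tag{3.1}
$$
Define
$$
h=\varphi-z\cdot\nabla\varphi,\qquad g=\frac{(-\nabla^2\varphi)^{-1}\nabla\varphi\cdot\nabla\varphi}{\varphi}.
$$
Concavity gives $h\ge\varphi(0)\ge1/2$. Finally, put
$$
P=n+k\rho,\qquad Q=(1+\rho)(n+d\rho),\qquad
H=d\,\frac h\varphi\,\big(P-g(Q+\dot\rho)\big). \tag{3.2}
$$
The function $H$ is a positive multiple of the affine mean curvature of $\Sigma$, although we only use formula (3.2).

### 3.1. Competitors close to $K$

The form $\nabla^2G_K$ is positive definite on the tangent spaces of $\Sigma$. For a $1$-homogeneous function $u$, let $\mathcal Lu$ be the trace of $\nabla^2u$ on these tangent spaces with respect to $\nabla^2G_K$.

**Lemma 3.1.** *Let $u$ be positively $1$-homogeneous and smooth on $\{y\neq0\}$. Let $\zeta$ be a smooth function of $t$ that vanishes near $0$. Then*
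$$
\int_\Sigma\zeta\,\mathcal Lu\,d\Omega_K=\int_\Sigma u\,\big[\zeta\,(2A-H)+R_\zeta\big]\,d\Omega_K ,
$$
*where $R_\zeta$ does not depend on $u$ and $|R_\zeta|\le C\,(h/\varphi)(1+g)(|\dot\zeta|+|\ddot\zeta|)$.*

Together with the arithmetic–geometric mean inequality, this controls all competitors near $K$, smooth or not.

**Theorem 3.2.** *Suppose that $g$ is bounded. Let $L\subset K$ be a convex body with $0\in\operatorname{int}L$, and let $\chi=G_L|_\Sigma\ge1$. Then*
$$
\Omega(L)-\Omega(K)\le\beta\int_\Sigma(\chi-1)\big[A(A+1)(\chi-1)-H\big]\,d\Omega_K .
$$

### 3.2. Competitors far from $K$

The remaining competitors are excluded by (1.4).

**Lemma 3.3.** *Let $\delta\in(0,1)$. If $(\varepsilon,D)$ is close enough to $(0,B^k)$, then every convex body $L\subset K$ with $\Omega(L)\ge\Omega(K)$ contains $(1-\delta)K$.*

It therefore suffices to bound $H$ from below by a positive constant that does not deteriorate as $\varepsilon\to0$.

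## 4. Positivity of the affine mean curvature

By (3.2), a lower bound for $H$ follows from an upper bound for $g$. Two values of $g$ matter: $(k+1)/(q-1)$ near a round boundary point of $D$, and $2k/(q-k)$ near a corner. Direct expansion gives
$$
P-\frac{k+1}{q-1}\,Q=\frac{m\rho\,(m-2-\rho)}{q-1}, \tag{4.1}
$$
$$
P-\frac{2k}{q-k}\,Q=\frac{n\big[-k\rho^2+(d+1-4k)\rho-2(k-1)\big]}{q-k}. \tag{4.2}
$$
Since $\rho_*<2$ and $m\ge10$, the right side of (4.1) is at least $c\rho$ for $0\le\rho\le\rho_*$. At $\rho=\rho_*$, the bracket in (4.2) equals $\rho_*\big(d+1-4k-\sqrt{8k(k-1)}\big)$, which is positive by (2.1).

### 4.1. The radial case

Put
$$
\bar g=\frac{k+1}{k+1+(1-\lambda)(d+1)\rho}.
$$

**Lemma 4.1.** *If $\lambda$ is small enough, there is $c_0=c_0(d,k)>0$ such that, for $D=B^k$ and every $\varepsilon\in(0,1]$, we have $g\le\bar g$ and $H\ge c_0$.*

### 4.2. General domains

The next estimate is proved by a maximum principle in the manner of Pogorelov (1978). It uses no information about $\partial D$. Let $g_*=2k/(q_*-k)$.

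**Lemma 4.2.** *Let $\gamma>g_*$ and $\varepsilon\in(0,1]$. There is $\eta_0\in(0,1/2)$, independent of $D$, such that for $0<\eta\le\eta_0$,*
$$
\sup_{\{0<\varphi\le\eta\}}g\le\max\Big(\gamma,\ \max_{\{\varphi=\eta\}}g\Big).
$$

**Remark 4.3.** The constant $g_*$ is the value attained at a simplicial corner. On the positive orthant, $\varphi=(z_1\cdots z_k)^{2/(q+k)}$ solves $\det(-\nabla^2\varphi)=c\varphi^{-q}$ and has $g\equiv2k/(q-k)$.

The two lemmas combine to give the bound we need.

**Theorem 4.4.** *Fix $\varepsilon\in(0,1]$. If $D$ is close enough to $B^k$, then $g$ is bounded and $H\ge c_0/2$ on $\operatorname{int}D$.*

## 5. Discussion

### 5.1. The dimensions $4\le d\le11$

We do not know whether solutions of (1.1) are always $C^1$ in these dimensions. For $k=2$, the bracket in (4.2) is negative for every $\rho>0$ when $d\le10$. When $d=11$ it has a double root at $\rho=1$. The corresponding profile $\varphi=(z_1z_2)^{1/9}$ is exactly the example (1.2), and it has $H=0$. Our criterion needs a positive lower bound on $H$, so it does not cover $d=11$.

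The affine Bernstein theorem has recently been proved for hypersurfaces in $\mathbb R^d$ with $4\le d\le10$ (OpenAI, 2026). This and the calculation above suggest that solutions of (1.1) are $C^1$ for all $K$ precisely when $d\le10$.

### 5.2. Smooth enclosing bodies

In our examples the enclosing body is itself singular, as Theorems 1.1 and 1.2 allow. Remark 2.3 shows that no uniform $C^1$ estimate holds over smooth enclosing bodies. Whether a single smooth body can have a maximizer with a corner remains open.

## 6. Proofs

### 6.1. Proofs for Section 3

*Proof of Lemma 3.1.* Neither side changes when $u$ is averaged over rotations of $y$, so we may assume $u=\tilde u(|y|,z)$. Put $\chi(z)=\tilde u(\varphi(z),z)$, and let $\tilde u_1$ be the derivative of $\tilde u$ in its first variable. Euler's identity gives $h\tilde u_1=\chi-z\cdot\nabla\chi$.

The tangent space of $\Sigma$ is spanned by the vectors $X_i=(\varphi_i\theta,e_i)$ and the vectors $(e,0)$ with $e\perp\theta$. The form $\nabla^2u$ does not mix these two groups. It equals $\chi_{ij}-\tilde u_1\varphi_{ij}$ on $(X_i,X_j)$, and it is $\tilde u_1/\varphi$ times the identity on the second group. For $u=G_K$ we have $\chi=1$ and $\tilde u_1=1/h$. Hence
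$$
\mathcal Lu=h\,(-\nabla^2\varphi)^{-1}:\nabla^2\chi+n(\chi-z\cdot\nabla\chi).
$$

Write $F=f_\varepsilon(\varphi)$, and let $U=F(-\nabla^2\varphi)^{-1}$ be the cofactor matrix of $-\nabla^2\varphi$. Its rows are divergence free. Put $W=\omega/F$ and $V=\zeta W$. Both are functions of $\varphi$, and $V$ has compact support in $\operatorname{int}D$. Integration by parts gives $\int\zeta\omega\,\mathcal Lu\,dz=\int\chi\Psi\,dz$, where
$$
\Psi=U:\nabla^2(hV)+nVF+n\operatorname{div}(zVF).
$$
Since $\nabla h=-\nabla^2\varphi\,z$, we have $U\nabla h=Fz$, and so $U:\nabla^2h=\operatorname{div}(Fz)$. Therefore
$$
\Psi=h\,U:\nabla^2V+(d+1)F\,z\cdot\nabla V+d\,V\,z\cdot\nabla F+(dk+n)VF .
$$
The chain rule gives
$$
U:\nabla^2V=\frac F\varphi\big(-k\dot V+g(\ddot V-\dot V)\big),\quad
z\cdot\nabla V=\dot V\Big(1-\frac h\varphi\Big),\quad
z\cdot\nabla F=-qF\Big(1-\frac h\varphi\Big).
$$
By (3.1), $w:=\dot W/W=(1-\beta)(m-1+q)=d(1+\rho)$. Hence $(d+1)w-dq=d(m-1)$.

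The terms of $\Psi$ in which $\zeta$ is not differentiated thus add up to $\zeta\omega$ times
$$
\frac h\varphi\big(-kw+g(w^2-w+\dot w)\big)+d(m-1)\Big(1-\frac h\varphi\Big)+dk+n=2A-H .
$$
The other terms add up to $\omega R_\zeta$, with
$$
R_\zeta=\frac h\varphi\Big(-k\dot\zeta+g\big((2w-1)\dot\zeta+\ddot\zeta\big)\Big)+(d+1)\Big(1-\frac h\varphi\Big)\dot\zeta .
$$
This satisfies the stated bound because $h/\varphi\ge c$. ∎

*Proof of Theorem 3.2.* We first check that
$$
\int_\Sigma\frac h\varphi\,d\Omega_K<\infty. \tag{6.1}
$$
By (3.1), $\omega\le C\varphi^{\beta((m-1)d-q_*)}$. The exponent is at least $1$, since $m\ge10$ and $q_*\le3d$. So $\omega/\varphi$ is bounded. Also $h\le C(1+|\nabla\varphi|)$, and the gradient of a bounded concave function on $D$ is integrable. This proves (6.1). Since $g$ is bounded, $H$ is integrable as well.

At almost every point of $\Sigma$, let $E\ge0$ be the endomorphism of the tangent space that represents $\nabla^2G_L$ with respect to $\nabla^2G_K$. Both Hessians vanish in the radial direction and are homogeneous of degree $-1$. The directions with $y=0$ form a null set. Hence (1.3) gives
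$$
\Omega(L)=\int_\Sigma\chi^{-n}(\det E)^\beta\,d\Omega_K .
$$
We have $n\beta+2\beta=1$ and $2\beta A=n$. By the arithmetic–geometric mean inequality,
$$
\chi^{-n}(\det E)^\beta\le\beta\operatorname{tr}E+2\beta\chi^{-A}. \tag{6.2}
$$

Let $\zeta\ge0$ be as in Lemma 3.1. We claim that
$$
\int_\Sigma\zeta\operatorname{tr}E\,d\Omega_K\le\int_\Sigma\chi\,\big[\zeta(2A-H)+R_\zeta\big]\,d\Omega_K . \tag{6.3}
$$
By homogeneity, we can spread the integral over a shell of dilates of $\Sigma$. This produces a smooth, compactly supported field $M$ of positive semidefinite matrices with
$$
\int_\Sigma\zeta\,\mathcal Lu\,d\Omega_K=\int_{\mathbb R^d}M:\nabla^2u\,dx
$$
for $1$-homogeneous $u$. The Aleksandrov Hessian of $G_L$ is the absolutely continuous part of its distributional Hessian, which is a positive semidefinite measure. So the left side of (6.3) is at most $\int G_L\,\partial_{ij}M_{ij}\,dx$. Now approximate $G_L$ locally uniformly by $1$-homogeneous functions that are smooth away from $0$, and apply Lemma 3.1. This proves (6.3).

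Subtracting from (6.3) the identity of Lemma 3.1 for $u=G_K$, we get
$$
\int_\Sigma\zeta(\operatorname{tr}E-n)\,d\Omega_K\le\int_\Sigma(\chi-1)\big[\zeta(2A-H)+R_\zeta\big]\,d\Omega_K .
$$
Take $\zeta(t)=\zeta_0(jt)$, where $\zeta_0$ is smooth and nondecreasing, equal to $0$ on $(0,1]$ and to $1$ on $[2,\infty)$. Then $R_\zeta$ is supported in $\{\varphi\le2/j\}$ and is bounded by a fixed multiple of $h/\varphi$. Letting $j\to\infty$ and using (6.1),
$$
\int_\Sigma(\operatorname{tr}E-n)\,d\Omega_K\le\int_\Sigma(\chi-1)(2A-H)\,d\Omega_K .
$$
Combine this with (6.2) and with the bound
$$
2(\chi^{-A}-1)\le-2A(\chi-1)+A(A+1)(\chi-1)^2,\qquad\chi\ge1 .
$$
The theorem follows. ∎

*Proof of Lemma 3.3.* Let $(\varepsilon,D)\to(0,B^k)$. By Lemma 2.4, $K\to B^d$. By Lemma 2.4, (3.1) and Fatou's lemma, $\liminf\Omega(K)\ge\Omega(B^d)$. So (1.4) shows that $|K\setminus L|\to0$, uniformly over all $L\subset K$ with $\Omega(L)\ge\Omega(K)$.

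Eventually $K\supset\frac12B^d$. If some point $x\in(1-\delta)K$ were not in $L$, then $x+\frac\delta2B^d\subset K$, and half of this ball would be disjoint from $L$. This is impossible once $|K\setminus L|$ is small. ∎

### 6.2. Proofs for Section 4

*Proof of Lemma 4.1.* Write $s=|z|$, $p=-d\varphi/ds$, $r=(d+1)\rho$ and $\nu=\varphi/h$. Then
$$
f_\varepsilon(\varphi)=p'(p/s)^{k-1},\qquad g=\frac{p^2}{\varphi p'},\qquad h=\varphi+sp .
$$
Regard all of these as functions of $t=\varphi\in(0,\varphi(0))$. We have
$$
\dot p/p=-1/g,\qquad \dot s/s=-\nu/(1-\nu),\qquad \dot h=-(h-\varphi)/g .
$$
Since $g=p^{k+1}/(\varphi f_\varepsilon s^{k-1})$, it follows that
$$
\dot g=(k+1+r)g-(k+1)+(k-1)\frac{g\nu}{1-\nu},\qquad\dot\nu=\nu\Big(1+\frac{1-\nu}g\Big). \tag{6.4}
$$

We first show that $g<\bar g$. This holds at $t=\varphi(0)$, where $g=0$. If it fails somewhere, let $t_0$ be the largest value at which $g=\bar g$. Then $\dot g\le\dot{\bar g}$ at $t_0$. On the other hand, (6.4) and $|\dot r|\le\lambda r$ give, at $t_0$,
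$$
\dot g\ge(k+1+r)\bar g-(k+1)=\lambda r\bar g>\frac{(1-\lambda)|\dot r|\,\bar g}{k+1+(1-\lambda)r}=\dot{\bar g},
$$
which is a contradiction.

Next we show that $g\le1-\nu$. The ratio $v=g/(1-\nu)=ph/(sp'\varphi)$ tends to $1$ as $t\to\varphi(0)$. By (6.4),
$$
\dot v=(v-1)\,\frac{k+1-\nu}{1-\nu}+rv .
$$
If $v(t_0)>1$, then $v$ increases on $(t_0,\varphi(0))$ and cannot tend to $1$. Hence $v\le1$.

Now $\bar g-(k+1)/(q-1)\le C\lambda\rho$. By (4.1), we can therefore fix $\lambda$ so that $P-\bar gQ\ge c\rho$ for $0\le\rho\le\rho_*$. Also $Q-P\le C\rho$ and $Q\ge n$. For $\vartheta\in(0,1)$ we have $g\le(1-\vartheta)\bar g+\vartheta(1-\nu)$, so
$$
P-gQ\ge(1-\vartheta)c\rho-\vartheta C\rho+\vartheta n\nu .
$$
Choose $\vartheta=\vartheta(d,k)$ so small that the first two terms have a nonnegative sum. Since $\dot\rho\le0$, (3.2) gives $H\ge dn\vartheta=:c_0$. ∎

*Proof of Lemma 4.2.* Let
$$
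\Pi_q(x)=\big((q-k)x-2k\big)\big((q-1)x-(k+1)\big).
$$
As $t\to0$, we have $q\to q_*$ and $\dot q\to0$. Also $\gamma>g_*>(k+1)/(q_*-1)$. Hence there are $\eta_0\in(0,1/2)$ and $c_1>0$, independent of $D$, such that
$$
\Pi_q(x)+(k-1)\dot q\,x^2\ge c_1x^2\qquad\text{for all }x\ge\gamma\text{ and }t\le\eta_0. \tag{6.5}
$$

Fix $0<\tau<\eta\le\eta_0$, and consider
$$
Z=g\,\log^k(\varphi/\tau)\qquad\text{on the compact set }\{\tau\le\varphi\le\eta\}.
$$
Suppose that $Z$ attains its maximum at a point where $\tau<\varphi<\eta$ and $g>\gamma$. We will bound $Z$ there independently of $\tau$.

Put $u=-\varphi$. A linear change of variables multiplies $f_\varepsilon$ by a constant and leaves $g$ and $q$ unchanged. So we may assume that, at this point, $\nabla^2u=I$ and $\nabla u=ae_1$ with $a>0$. Let $(u^{ij})=(\nabla^2u)^{-1}$ and $N=u^{ij}u_iu_j=g\varphi$. Thus $a^2=g\varphi$ at the point. Differentiating $\log\det\nabla^2u=\log f_\varepsilon(\varphi)+\text{const}$ once and twice gives
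$$
\sum_iu_{iil}=\frac{qu_l}\varphi,\qquad
\sum_iu_{ii11}=\sum_{i,j}u_{1ij}^2+\frac q\varphi+(q-\dot q)\frac{a^2}{\varphi^2}.
$$
Consequently $N_1=2a-a^2u_{111}$, and
$$
\begin{aligned}
\Delta N&=2k-2a\sum_iu_{1ii}+a^2\Big(2\sum_{i,j}u_{1ij}^2-\sum_iu_{ii11}\Big)\\
&=2k-3qg-(q-\dot q)g^2+a^2\sum_{i,j}u_{1ij}^2 .
\end{aligned} \tag{6.6}
$$

Write $Z=N\xi(\varphi)$, where $\xi(t)=t^{-1}\log^k(t/\tau)$. Then $b:=-\dot\xi/\xi$ equals $1-s$, where now $s=k/\log(t/\tau)$ and $\dot s=-s^2/k$. At the point,
$$
\nabla\log\xi=\frac{ba}\varphi\,e_1,\qquad\Delta\log\xi=\frac{bk+(b-\dot b)g}\varphi .
$$
The condition $\nabla Z=0$ gives $\nabla N=-bga\,e_1$, so $au_{111}=2+bg$. Since $a\sum_iu_{1ii}=qg$, the Cauchy–Schwarz inequality yields
$$
a^2\sum_{i,j}u_{1ij}^2\ge(2+bg)^2+\frac{\big((q-b)g-2\big)^2}{k-1}. \tag{6.7}
$$
The condition $\Delta\log Z\le0$, multiplied by $N$, reads
$$
0\ge\Delta N-b^2g^2+bkg+(b-\dot b)g^2 .
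$$
Insert (6.6) and (6.7), and multiply by $k-1$. We obtain
$$
0\ge2k(k+1)-\big[(3k+1)q-k(k+3)b\big]g+\big[(q-b)(q-b-k+1)+(k-1)(\dot q-\dot b)\big]g^2 .
$$
Now substitute $b=1-s$ and $\dot b=s^2/k$, and use $(q-1+s)(q-k+s)\ge(q-1)(q-k)+s^2$. This gives
$$
0\ge\Pi_q(g)+(k-1)\dot q\,g^2+\frac{s^2g^2}k-k(k+3)sg .
$$
By (6.5),
$$
c_1g+\frac{s^2g}k\le k(k+3)s .
$$
Hence $s\ge c_1\gamma/(k(k+3))$ and $g\le k^2(k+3)/s$. It follows that $Z=g(k/s)^k\le C_1$, with $C_1$ independent of $\tau$.

Let $\Gamma=\max\big(\gamma,\max_{\{\varphi=\eta\}}g\big)$. Wherever the maximum of $Z$ is attained, we conclude that
$$
g\,\log^k(\varphi/\tau)\le\Gamma\log^k(\eta/\tau)+C_1\qquad\text{on }\{\tau\le\varphi\le\eta\}.
$$
Divide by $\log^k(\eta/\tau)$ and let $\tau\to0$. ∎

*Proof of Theorem 4.4.* By (4.2) and (2.1), we can choose $\gamma>g_*$ such that $P-\gamma Q>0$ at $\rho=\rho_*$. Since $\lambda\le1/4$, we have $2k(1-\lambda)\ge k+1$. This implies $\bar g\le g_*<\gamma$ at $\rho=\rho_*$.

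Because $\rho\to\rho_*$ as $t\to0$, we can fix $\eta\le\eta_0$ so small that
$$
\bar g(\eta)<\gamma,\qquad d\,(P-\gamma Q)\ge2c_0\eta\quad\text{for }t\le\eta . \tag{6.8}
$$

Let $D\to B^k$. By Lemma 2.4, the sets $\{\varphi\ge\eta\}$ eventually lie in a fixed compact subset of $\operatorname{int}B^k$. On that subset, $\varphi$, $g$ and $H$ converge uniformly to their radial counterparts. By Lemma 4.1 and (6.8), for $D$ close to $B^k$ we have $H\ge c_0/2$ on $\{\varphi\ge\eta\}$ and $g<\gamma$ on $\{\varphi=\eta\}$.

Lemma 4.2 then gives $g\le\gamma$ on $\{0<\varphi\le\eta\}$. In particular, $g$ is bounded. On the same set, $h/\varphi\ge1/(2\eta)$ and $\dot\rho\le0$, so (6.8) gives $H\ge c_0$. ∎

### 6.3. Proofs for Section 2

*Proof of Theorem 2.1.* Choose $\delta\in(0,1)$ with $A(A+1)\delta/(1-\delta)\le c_0/4$. Lemma 3.3 provides a neighborhood of $(0,B^k)$ for this $\delta$. Fix $\varepsilon>0$ so small that $(\varepsilon,B^k)$ is interior to it. Then take any $D$ so close to $B^k$ that both Lemma 3.3 and Theorem 4.4 apply, and let $K=K_{\varepsilon,D}$.

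Let $L\subset K$ be a convex body with $\Omega(L)\ge\Omega(K)$. By Lemma 3.3, $1\le\chi\le1/(1-\delta)$. Theorems 3.2 and 4.4 give
$$
0\le\Omega(L)-\Omega(K)\le-\frac{\beta c_0}4\int_\Sigma(\chi-1)\,d\Omega_K .
$$
Since $\omega>0$ and $\chi$ is continuous, $\chi=1$ on $\Sigma$. The set $\Sigma$ is dense in $\partial K$, so $L=K$. Thus $K$ is strictly maximal.

The other assertions hold because $\varphi$ is smooth with negative definite Hessian in $\operatorname{int}D$ and vanishes on $\partial D$. ∎

*Proof of Corollary 2.2.* Take $D$ to be a polytope close to $B^k$. At $(0,z_0)$, where $z_0$ is a vertex of $D$, the normal cone of $K$ contains the $k$-dimensional normal cone of $D$. The edges of $D$ give segments in $\partial K$. With $k=2$ this proves part 1.

If $d\ge7k-1$, then (2.1) holds, and the first claim of part 2 follows in the same way. Given a convex body $T\subset\mathbb R^{k-1}$, let $D$ be the convex hull of $(1-t)B^k$ and $\{1\}\times tT$, with $t>0$ small. Then $K$ has an exposed face congruent to $tT$. Finally, dilate $K$ by $1/t$, which preserves strict maximality. ∎

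## 7. Appendix

### 7.1. Proof of Lemma 2.4

We use two standard facts about the equation $\det(-\nabla^2\varphi)=\psi(\varphi)$, where $\psi$ is smooth and positive.

- **(F1)** Suppose that $\psi$ is bounded and nonincreasing. On a smooth uniformly convex body there is a concave solution, smooth up to the boundary, with any prescribed constant boundary value (Caffarelli, Nirenberg and Spruck, 1984).
- **(F2)** Let $\varphi$ be a smooth concave solution on a convex body, equal to $t>0$ on the boundary. On $\{\varphi\ge2t\}$, every derivative of $\varphi$ is bounded in terms of $t$, the diameter, $\|\varphi\|_{C^1}$, and bounds for $\log\psi$ and its derivatives on the range of $\varphi$. This combines the interior estimates of Pogorelov, Evans–Krylov and Schauder (Gilbarg and Trudinger, 2001, Sections 17.4 and 17.6).

Since $f_\varepsilon$ is strictly decreasing, a comparison principle holds. Let $v_1,v_2$ be positive smooth concave functions with
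$$
\det(-\nabla^2v_1)\le f_\varepsilon(v_1),\qquad\det(-\nabla^2v_2)\ge f_\varepsilon(v_2).
$$
Then $v_1-v_2$ has no positive interior maximum. At such a point we would have $-\nabla^2v_1\ge-\nabla^2v_2$, hence $f_\varepsilon(v_1)\ge f_\varepsilon(v_2)$, which is false. This proves uniqueness.

Now let $\varphi$ solve the equation on a convex body $D$ with $\frac12B^k\subset D\subset3B^k$, with constant boundary value $t_0\in[0,1]$. Comparison with $\sqrt{1/4-|z|^2}$ gives $\varphi(0)\ge1/2$. By concavity, $\varphi\ge\frac12(1-G_D)$.

For an upper bound, fix a point of $\partial D$. Choose coordinates $(z_1,z')$ centered at this point such that $D\subset\{z_1\ge0,\ |z|\le6\}$. Put
$$
\ell=\log z_1+\log(37-|z'|^2),\qquad v=\Lambda e^{a\ell},\qquad a=\frac2{k+q_*}<\frac12,\qquad\Lambda\ge1 .
$$
Each summand of $\ell$ is the logarithm of a concave function, so $\nabla\ell\otimes\nabla\ell\le-2\nabla^2\ell$. Hence $-\nabla^2v\ge a(1-2a)\,v\,(-\nabla^2\ell)$, and
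$$
\det(-\nabla^2v)\ge c\Lambda^kz_1^{ka-2}=c\Lambda^kz_1^{-aq_*}.
$$
Also $f_\varepsilon(v+t_0)\le Cz_1^{-aq_*}$. For large $\Lambda$, comparison gives $\varphi\le v+t_0$. Therefore
$$
\varphi\le t_0+C\operatorname{dist}(\cdot,\partial D)^a . \tag{7.1}
$$

Consider any sequence of such solutions with $\varepsilon_j\to\varepsilon$, $D_j\to D$ and boundary values $t_j\to0$. Fix $t>0$. By (7.1), for large $j$ the sets $\{\varphi_j\ge t\}$ stay a fixed distance away from $\partial D_j$. By concavity, the gradients are bounded on these sets. By the lower bound, each compact subset of $\operatorname{int}D$ eventually lies in $\{\varphi_j\ge2t\}$ for some $t>0$.

So (F2) yields a subsequence converging in $C^\infty_{\rm loc}(\operatorname{int}D)$. By (7.1) the convergence is also uniform, and the limit solves (2.2). By uniqueness, the whole sequence converges. This proves the continuity statement.

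For existence, apply this argument to smooth uniformly convex bodies $D_j$ decreasing to $D$, with $t_j=1/j$. The corresponding solutions exist by (F1), after $f_\varepsilon$ is modified below $t_j/2$ so as to be bounded. ∎

### 7.2. Formulas (1.3) and (3.1)

Let $G=G_L$ be twice differentiable at $e\in S^{d-1}$, as it is for almost every $e$ by Aleksandrov's theorem. At the boundary point $e/G(e)$,
$$
\kappa=\Big(\frac G{|\nabla G|}\Big)^{d+1}\det\big(\nabla^2G|_{e^\perp}\big),\qquad d\sigma=|\nabla G|\,G^{-d}\,de .
$$
This gives (1.3). On $\Sigma$,
$$
\kappa=\frac{\det(-\nabla^2\varphi)}{\varphi^{m-1}(1+|\nabla\varphi|^2)^{(d+1)/2}},\qquad d\sigma=\varphi^{m-1}(1+|\nabla\varphi|^2)^{1/2}\,d\theta\,dz .
$$
This gives (3.1).
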